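\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf\Large Optimal Tree-Decompositions with Bags of\\
Bounded Treewidth: A Proof Without Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hendrey and Wood showed that $K_p$-minor-free graphs have minimum-width
tree-decompositions whose bags induce subgraphs of treewidth polynomial in $p$.
Their proof rests on the Grid Minor Theorem and a precursor of the Flat Wall
Theorem. We give a short proof that uses neither. It needs only Menger's Theorem
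and the fact that large average degree forces a $K_p$ minor, and it gives the
explicit bound $O(p^8\log^2p)$. The Local Lemma lowers this to $O(p^6\log^2p)$.
We also reprove their results for planar graphs and graphs of Euler genus $g$
by a single argument, which improves the bound $\max\{4g+2,3\}$ to $2g+3$.
\end{abstract}

\section{Introduction}

Since the work of Robertson and Seymour~\cite{RS-II}, tree-decompositions have
been a standard tool for studying graphs that exclude a
minor.\footnote{Graphs are finite and simple, and `disjoint' paths are
vertex-disjoint. A \emph{minor} of $G$ is a graph obtained, up to isomorphism,
by contracting edges in a subgraph of $G$.}
A \emph{tree-decomposition} of a graph $G$ is a family $(B_x:x\in V(T))$ of
subsets of $V(G)$, called \emph{bags} and indexed by the nodes of a tree $T$,
such that:
\begin{itemize}
\item the two ends of each edge of $G$ lie in a common bag, and
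\item the nodes whose bags contain a given vertex of $G$ form a non-empty
subtree of $T$.
\end{itemize}
Its \emph{width} is $\max_x|B_x|-1$. The least possible width is the
\emph{treewidth} $\tw(G)$, and a tree-decomposition attaining it is
\emph{optimal}. By the treewidth of a set $S\subseteq V(G)$ we mean $\tw(G[S])$.

One can ask for bags that are simple in structure as well as small. Liu, Norin
and Wood~\cite{LNW} showed that graphs excluding a fixed minor have
tree-decompositions with bags of bounded treewidth. The main theorem of Hendrey
and Wood~\cite[Theorem~3]{HW} says that such a tree-decomposition can be chosen
to be optimal. Their proof finds a wall in a bag by the Grid Minor
Theorem~\cite{RS-V}, and then applies a precursor of the Flat Wall
Theorem~\cite[(9.3)]{RS-XIII}. To obtain a polynomial bound they appeal to the
polynomial versions of these theorems~\cite{CC16,KTW18}. We know of no other
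proof. Hendrey, Hickingbotham, Hodor and Wood~\cite{HHHW} have since obtained
bags of bounded pathwidth when the excluded minor is a double-apex-forest, but
this does not cover $K_p$-minor-free graphs for any $p\geq5$.

We give a short elementary proof of the Hendrey--Wood theorem, in the following
explicit form.

\begin{thm}\label{Main}
Let $d\geq p\geq1$ be integers such that every graph of average degree at least
$d$ has a $K_p$ minor. Then each $K_p$-minor-free graph has an optimal
tree-decomposition whose bags all have treewidth less than $2p^4d^4$.
\end{thm}

Mader~\cite{Mader67} proved that such a $d$ exists for every $p$, and
Kostochka~\cite{Kostochka84} and Thomason~\cite{Thomason84} proved that one can
take $d\in O(p\sqrt{\log p})$. So the bound in Theorem~\ref{Main} is
$O(p^8\log^2p)$.

The proof occupies Sections~\ref{WellLinked} and~\ref{MinorFree}, and assumes
only Menger's Theorem. It starts, as in~\cite{HW}, with a tree-decomposition
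whose bags are well-linked. The new idea is to set aside a long path $P$ inside
a bag $S$. Any $|V(P)|$ vertices of $H:=G[S]-V(P)$ can be linked to $P$ from
outside $S$. By contracting subpaths of $P$, we can therefore attach new vertices
to $H$ and still have a minor of $G$. We do this in two ways. Attaching new
vertices to the crossings of two systems of disjoint paths in $H$ shows that few
pairs of paths cross, since otherwise $G$ has a dense minor. Attaching $p$ new
vertices to a large well-linked set of $H$ gives many disjoint routes between
each two of them. Since few routes cross, a random choice of routes forms a
$K_p$ minor. So $H$ has no large well-linked set, and hence has small treewidth.
The random choice is borrowed from the work of Reed and Wood~\cite{RW12} on
grid-like-minors, which is the earlier argument closest to ours.

Hendrey and Wood~\cite[Theorems~1 and~2]{HW} also proved the sharper bounds $3$
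for planar graphs and $\max\{4g+2,3\}$ for graphs of Euler genus $g$. The next
result contains both. It is proved in Section~\ref{Surfaces}, and is not needed
for Theorem~\ref{Main}.

\begin{thm}\label{Genus}
Each graph of Euler genus $g\geq0$ has an optimal tree-decomposition whose bags
all have treewidth at most $2g+3$.
\end{thm}

\section{Well-Linked Bags}\label{WellLinked}

This section proves the one property of optimal tree-decompositions that we use.

A set $S\subseteq V(G)$ is \emph{well-linked} in $G$ if, for all disjoint
$X,Y\subseteq S$ with $|X|=|Y|$, there are $|X|$ disjoint paths from $X$ to $Y$
in $G-(S\setminus(X\cup Y))$; see~\cite{Reed97,HarveyWood}. Each vertex of
$X\cup Y$ is an end of one of these paths, so no path has an internal vertex in
$S$. A \emph{separation} of $G$ is a pair $(A_1,A_2)$ of vertex sets with
$G=G[A_1]\cup G[A_2]$, and its \emph{order} is $|A_1\cap A_2|$.

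The next lemma is known. It follows from Thomas's theorem on lean
tree-decompositions~\cite{Thomas90}, and also from~\cite[Lemma~10]{HW}, since the
`irreducible' sets of~\cite{HW} are the well-linked sets. We prove it in full.
The splitting construction and the final count follow Bellenbaum and
Diestel~\cite{BD02} and~\cite{HW}. Where they bound the new bags using systems
of paths, we compare two separations, in the spirit of Erde~\cite{Erde18}.

\begin{lem}\label{Bags}
Every graph $G$ has an optimal tree-decomposition whose bags are all well-linked
in $G$.
\end{lem}

\begin{proof}
Choose a tree-decomposition $\DD=(B_x:x\in V(T))$ of $G$ that lexicographically
minimises $(n_{|V(G)|},\dots,n_2,n_1)$, where $n_s$ is the number of nodes whose
bag has size $s$. Then $\DD$ is optimal. Suppose that a bag $S=B_r$ is not
well-linked, as witnessed by sets $X$ and $Y$ of size $m$.

Let $(A_1,A_2)$ be a separation of $G$ of minimum order subject to
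$S\setminus Y\subseteq A_1$ and $S\setminus X\subseteq A_2$, and let
$Z:=A_1\cap A_2$. Menger's Theorem in $G-(S\setminus(X\cup Y))$ gives
$|Z|<m+(|S|-2m)$. Since $Z$ contains the $|S|-2m$ vertices of
$S\setminus(X\cup Y)$,
\begin{equation}\label{Small}
|Z|+m<|S|\qquad\text{and}\qquad|Z\setminus S|<m.
\end{equation}

Root $T$ at $r$. For each node $x$, let $U_x$ be the set of vertices that lie in
the bag of a descendant of $x$ but not in $B_x$. Then $U_x$ is disjoint from $S$,
and every neighbour of a vertex in $U_x$ is in $U_x\cup B_x$. For $i\in\{1,2\}$,
let
\[B^i_x:=(B_x\cap A_i)\cup(U_x\cap Z).\]
That is, restrict $\DD$ to $A_i$, and extend the subtree of each vertex of $Z$ up
to the root. This gives a tree-decomposition of $G[A_i]$ whose root bag contains
$Z$. Joining the two roots by an edge gives a tree-decomposition $\DD'$ of $G$.

Consider a node $x$, and let $\{i,j\}=\{1,2\}$. Replacing $A_i$ by
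$A_i\cup U_x\cup B_x$ and $A_j$ by $A_j\setminus U_x$ gives a separation of order
$|Z|-|U_x\cap Z|+|B_x\setminus A_i|$. Neither side loses a vertex of $S$, so this
order is at least $|Z|$. Hence
\[|B^i_x|=|B_x|-|B_x\setminus A_i|+|U_x\cap Z|\leq|B_x|.\]
If equality holds, then $|B_x\setminus A_i|=|U_x\cap Z|\leq|Z\setminus S|<m$. If
$x=r$, then $B_x\setminus A_i$ is a subset of $X$ or $Y$. In either case,
\eqref{Small} gives
\[|B^j_x|\leq|B_x\setminus A_i|+|Z|\leq m+|Z|<|S|.\]

So $\DD'$ replaces each bag of $\DD$ either by two smaller bags, or by one bag of
the same size and one bag smaller than $S$. The bag $S$ is of the first kind. Let
$s\geq|S|$ be the largest size of a bag of the first kind. In passing from $\DD$
to $\DD'$, the number $n_s$ decreases and $n_{s+1},n_{s+2},\dots$ are unchanged.
This contradicts the choice of $\DD$.
\end{proof}

\section{\texorpdfstring{\boldmath$K_p$}{Kp}-Minor-Free Graphs}\label{MinorFree}

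This section proves Theorem~\ref{Main}. By Lemma~\ref{Bags}, it is enough to
prove the following.

\begin{lem}\label{Key}
Let $p$ and $d$ be as in Theorem~\ref{Main}. If $S$ is well-linked in a
$K_p$-minor-free graph $G$, then $\tw(G[S])<2p^4d^4$.
\end{lem}

\begin{proof}
Let $k:=p^4d^2$ and $n:=kd^2$, and suppose that $\tw(G[S])\geq2n$. In a
depth-first search forest of $G[S]$, the paths that start at a root form the bags
of a tree-decomposition. So $G[S]$ contains a path $P$ with exactly $n$ vertices.
Let $H:=G[S]-V(P)$. Then $\tw(H)\geq n$.

\begin{claim}\label{Attach}
Let $Y$ be a set of $n$ vertices of $H$, and let $t$ be a divisor of $n$. Then $Y$
has a partition into sets $Y_1,\dots,Y_t$ of equal size such that the graph
$H^+$, obtained from $H$ by adding a new vertex $v_i$ with neighbourhood $Y_i$
for each $i$, is a minor of $G$.
\end{claim}

\begin{proof}
Since $S$ is well-linked, $G$ has $n$ disjoint paths from $V(P)$ to $Y$ with no
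internal vertex in $S$. Contract each of them to a single edge, giving a perfect
matching between $V(P)$ and $Y$. Cut $P$ into $t$ subpaths with $n/t$ vertices
each. Contract the $i$-th subpath to a vertex $v_i$, and let $Y_i$ be the set of
vertices matched to it.
\end{proof}

\begin{claim}\label{Cross}
If each of $\QQ$ and $\RR$ is a set of $k$ disjoint paths in $H$, then fewer than
$n$ pairs $(Q,R)\in\QQ\times\RR$ intersect.
\end{claim}

\begin{proof}
Otherwise, take $n$ intersecting pairs and choose a common vertex from each. A
vertex lies on at most one path of $\QQ$ and at most one path of $\RR$, so each
chosen vertex determines its pair. Thus the chosen vertices form a set $Y$ of
size $n$. Apply Claim~\ref{Attach} to $Y$ with $t=k$.

Say $Y_i$ meets $q_i$ paths of $\QQ$ and $r_i$ paths of $\RR$. Then
$q_ir_i\geq|Y_i|=d^2$, so $q_i+r_i\geq2d$. Summing over $i$, we may assume by
symmetry that $q_1+\dots+q_k\geq kd$. In $H^+$, contract each path of $\QQ$ to a
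vertex. These $k$ vertices and $v_1,\dots,v_k$ span at least $kd$ edges. So $G$
has a minor of average degree at least $d$, and hence a $K_p$ minor, a
contradiction.
\end{proof}

By Lemma~\ref{Bags} applied to $H$, some set of $\tw(H)+1>n$ vertices is
well-linked in $H$. Let $Y$ consist of $n$ of these vertices, and apply
Claim~\ref{Attach} to $Y$ with $t=p$. The sets $Y_1,\dots,Y_p$ have size
$n/p\geq k$. So for $1\leq i<j\leq p$ there is a set $\QQ_{ij}$ of $k$ disjoint
paths in $H$ from $Y_i$ to $Y_j$.

Choose a path $Q_{ij}$ from each $\QQ_{ij}$, uniformly and independently at
random. By Claim~\ref{Cross}, any two of these random paths intersect with
probability less than $n/k^2=p^{-4}$. There are fewer than $p^4$ pairs of them,
so for some choice the paths $Q_{ij}$ are pairwise disjoint. The paths
$v_iQ_{ij}v_j$ then form a subdivision of $K_p$ in $H^+$. Since $H^+$ is a minor
of $G$, this is a contradiction.
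\end{proof}

This completes the proof of Theorem~\ref{Main}.

As in~\cite{RW12}, the union bound can be replaced by the Lov\'asz Local
Lemma~\cite{EL75}. It says that if each of finitely many events has probability
at most $q$ and is mutually independent of all but at most $D$ of the others, and
$eq(D+1)\leq1$, then with positive probability none occurs. Run the above proof
with $k:=3p^2d^2$ and $n:=kd^2$. The event that two given random paths intersect
has probability less than $1/(3p^2)$. It is mutually independent of the events
that involve neither path, so $D+1\leq p^2$ and the Local Lemma applies. The
bound in Theorem~\ref{Main} thus improves to $6p^2d^4\in O(p^6\log^2p)$.

\section{Graphs on Surfaces}\label{Surfaces}

This section proves Theorem~\ref{Genus}. Hendrey and Wood exclude $K_{2,4g+2}$ as
a minor of each bag when $g\geq1$, and treat $g=0$ using a characterisation by
Dehkordi and Farr~\cite{DF21} in which $K_{1,1,3}$ is an excluded minor. We
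follow the same plan, but exclude $K_{1,1,2g+3}$ for every $g$.

We use two standard forms of Euler's formula (see~\cite{MT01}). If a connected
graph with $n\geq3$ vertices and $m$ edges is embedded in a surface of Euler
genus $g$, then it has at least $m-n+2-g$ faces. If it is also bipartite, then
$m\leq2(n+g-2)$. In particular, $K_{3,2g+3}$ does not embed in this surface.

\begin{lem}\label{Faces}
If $S$ is well-linked in a graph $G$ of Euler genus $g$, then $G[S]$ has no
$K_{1,1,2g+3}$ minor.
\end{lem}

\begin{proof}
Let $t:=2g+3$, and suppose that $G[S]$ has a $K_{1,1,t}$ minor. Contracting its
branch sets in $G$ gives a graph $G'$ with a subgraph $K\cong K_{1,1,t}$. Embed
$G'$ in a surface of Euler genus $g$. Let $v_1,\dots,v_t$ be the vertices of
degree $2$ in $K$, and let $F_i$ be the set of faces of $K$ incident with $v_i$.
So $|F_i|\leq2$.

Since $K$ has $t+2$ vertices and $2t+1$ edges, it has at least $t+1-g\geq4$
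faces. Every face is incident with at least two edges, and only one edge of $K$
avoids $v_1,\dots,v_t$. So every face is in some $F_i$. Since $S$ is well-linked,
any two vertices $v_i,v_j$ are joined by a path in $G'$ that meets $K$ only in
its ends. This path runs through a single face of $K$, so $F_i$ and $F_j$
intersect.

Pairwise intersecting sets of size at most $2$ either have a common element or
have a union of size $3$. Hence some face is incident with all of
$v_1,\dots,v_t$. Placing a new vertex in this face and joining it to each $v_i$
gives an embedding of $K_{3,t}$, a contradiction.
\end{proof}

The next lemma is a special case of a theorem of Liu and Yoo~\cite{LY25} on
apex-forests. This case has a quick direct proof.

\begin{lem}\label{Book}
For $t\geq1$, every $K_{1,1,t}$-minor-free graph $H$ has treewidth at most $t$.
\end{lem}

\begin{proof}
We may assume that $H$ is connected. Call $X\subseteq V(H)$ a \emph{star} with
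\emph{centre} $a\in X$ if $a$ is adjacent to the rest of $X$. We show, by
induction on $|V(H)\setminus X|$, that every star $X$ with $|X|\leq t+1$ is a bag
of a tree-decomposition of $H$ of width at most $t$.

Let $C$ be a component of $H-X$, and let $N\subseteq X$ be its neighbourhood.
Obtain $H_C$ from $H[V(C)\cup N\cup\{a\}]$ by contracting $a$ into a vertex of
$N$ if $a\notin N$. Then $H_C$ is a connected minor of $H$ in which $N$ is a
star, with centre $b$ say. Contracting $C$ gives a $K_{1,1,|N|-1}$ minor, so
$|N|\leq t$. Let $v$ be a neighbour of $b$ in $C$. By induction, the star
$N\cup\{v\}$ is a bag of a tree-decomposition of $H_C$ of width at most $t$. Take
one new node with bag $X$, and join it to this bag for every component $C$.
\end{proof}

Theorem~\ref{Genus} follows from Lemmas~\ref{Bags}, \ref{Faces} and~\ref{Book}.

\section{Open Problems}

\begin{enumerate}
\item What is the best bound in Theorem~\ref{Main}? Liu, Norin and
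Wood~\cite{LNW} showed that for all large $n$ there is a $256$-regular $n$-vertex
graph in which every tree-decomposition has a bag of treewidth at least $n/4$
(see~\cite[Section~5]{HW}). This graph is $K_p$-minor-free when
$128n<\binom p2$. So the answer lies between $\Omega(p^2)$ and $O(p^6\log^2p)$.

\item Hendrey, Hickingbotham, Hodor and Wood~\cite{HHHW} ask whether
$K_p$-minor-free graphs have optimal tree-decompositions with bags of bounded
pathwidth. Our proof does not settle this, because large pathwidth does not force
a large well-linked set in $H$.
\end{enumerate}

\end{document}
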